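\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\te}{\otimes}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
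\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Tensor products with natural cohomology on $\P^n$]{Tensor products of vector bundles with natural cohomology on $\P^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector bundle on $\P^n$ has natural cohomology if each twist has at most one nonzero cohomology group. We show that tensor products can be made to have this property in every dimension $n\geq 3$. More precisely, let $P$ and $Q$ be rational polynomials of degree $n$ whose roots are real and separated by large, comparable gaps. We construct slope semistable bundles $V$ and $W$ on $\P^n$, with Hilbert polynomials proportional to $P$ and $Q$, such that $V$, $W$ and $V\te W$ all have natural cohomology. In particular, numerically orthogonal characters of this kind have multiples represented by cohomologically orthogonal bundles. This is a higher dimensional analog of theorems of Hirschowitz on curves and of Coskun, Huizenga and Kopper on $\P^2$. On a power of an elliptic curve we prove a similar statement for any number of factors, with no condition on the size of the gaps. The proof lifts the contraction operations of Lee--Yang theory from polynomials to complexes of sheaves.
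\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Riemann--Roch gives the Euler characteristic of a tensor product $V\te W$ of vector bundles. Theta divisors and Brill--Noether theory depend on knowing when it also gives the cohomology. On a curve it does so for general $V$ and $W$, by a theorem of Hirschowitz (see \cite{RT}). On $\P^2$, Coskun, Huizenga and Kopper \cite{CHK} computed the cohomology for general stable $V$ and $W$ when one of the Chern characters is sufficiently divisible. They found that at most one group is nonzero once both discriminants are at least $3$.

These results rest on categories of homological dimension one: sheaves on a curve, and representations of a Kronecker quiver. No such reduction is available on $\P^n$ for $n\geq 3$. Moduli spaces there can be reducible, so the right components must be found as well. Following Hartshorne and Hirschowitz \cite{HH}, a bundle $V$ has \emph{natural cohomology} if each twist $V(d)$ has at most one nonzero cohomology group.

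\begin{problem}[Higher rank interpolation on $\P^n$]\label{prob}
Given two Chern characters on $\P^n$, find semistable bundles $V$ and $W$ with natural cohomology, whose characters are multiples of the given ones, such that $V\te W$ has natural cohomology.
\end{problem}

Eisenbud and Schreyer \cite{ES09} constructed bundles with natural cohomology whose Hilbert polynomials have any $n$ distinct integer roots. These are the \emph{supernatural} bundles of Boij--S\"oderberg theory. In \cite{ES13} they bounded the region where the cohomology of a tensor product can be nonzero, and showed that homogeneous bundles attain the bound. That theorem describes the worst case, and Problem \ref{prob} asks for the best one. Coskun, Huizenga and Smith \cite{CHS} proved that general Steiner bundles with sufficiently divisible character have natural cohomology, which is a case where one factor is a line bundle. In this paper we solve Problem \ref{prob} in every dimension, for an open region of pairs of characters.

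\subsection{The main theorem}
A Chern character on $\P^n$ is determined by its Hilbert polynomial. If the groups $H^n,\dots,H^0$ of a bundle with natural cohomology appear in turn as the twist increases, then this polynomial has $n$ real roots. On $\P^2$ the gap between the two roots is $\sqrt{1+8\Delta}$. Large gaps are therefore the analog of large discriminant.

\begin{theorem}\label{thm-main}
Let $n\geq 3$ and $\kappa\geq 1$. There is a number $R_0=R_0(n,\kappa)$ with the following property. Let $P,Q\in \QQ[t]$ be monic polynomials of degree $n$ with real roots. Suppose that for some $R\geq R_0$, all gaps between consecutive roots of $P$, and between consecutive roots of $Q$, lie in $[R,\kappa R]$. Then there are slope semistable vector bundles $V$ and $W$ on $\P^n_{\CC}$ such that
\begin{enumerate}
\item the Hilbert polynomials of $V$ and $W$ are positive multiples of $P$ and $Q$;
\item $V$, $W$ and $V\te W$ have natural cohomology.
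\end{enumerate}
The Hilbert polynomial of $V\te W$ has real roots $r_1>\dots>r_n$. Setting $r_0=\infty$ and $r_{n+1}=-\infty$, we have $H^i(V\te W(d))\neq 0$ if and only if $r_{i+1}<d<r_i$.
\end{theorem}

The conclusions are open conditions. Hence they hold for a general pair of bundles in any irreducible components of the moduli stacks passing through $V$ and $W$.

\begin{remark}
The theorem is less complete than the result on $\P^2$. We need the gaps to be comparable, we bound neither $R_0$ nor the ranks, and we prove slope semistability but not stability. Some lower bound on the gaps is to be expected, because of the special tensor products found in \cite{CHK}.
\end{remark}

\subsection{Orthogonal and supernatural bundles}
No twist is excluded in Theorem \ref{thm-main}. The twists near a root $r_i$ are the hardest ones, and they give the following consequences.

\begin{corollary}\label{cor-orth}
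Let $P$ and $Q$ be as in Theorem \ref{thm-main}.
\begin{enumerate}
\item Suppose the corresponding characters satisfy $\chi(v\te w)=0$. Then $V\te W$ has no cohomology. Thus the theta function of $W$ is not identically zero on any component through $V$, and vice versa.
\item Suppose $P$ and $Q$ have integer roots. Then there are semistable supernatural bundles with these roots whose tensor product has natural cohomology.
\end{enumerate}
\end{corollary}

\subsection{Powers of an elliptic curve}
The first half of the proof takes place on an abelian variety, where more is true.

\begin{theorem}\label{thm-ab}
Let $E$ be a complex elliptic curve and let $H$ be the product principal polarization on $E^n$. Let $v_1,\dots,v_k\in \QQ[H]$ be classes of rank $1$ such that each polynomial $\int v_je^{tH}$ has $n$ distinct real roots. Then there are vector bundles $V_j$, with $\ch V_j$ a positive multiple of $v_j$, such that $\bigotimes_{j\in I}V_j$ has natural cohomology with respect to $H$ for every nonempty $I\subset\{1,\dots,k\}$.
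\end{theorem}

\subsection{The method}
A complex on $E^N$ has a multi-affine Hilbert polynomial in $N$ variables. We show that the contraction of two variables, familiar from the work of Asano and of Lieb and Sokal \cite{LS}, lifts to an operation on complexes that preserves natural cohomology. We then symmetrize by averaging over one transposition at a time, as in the proof of the Grace--Walsh--Szeg\H{o} theorem in \cite{BB}. This gives Theorem \ref{thm-ab}.

To reach $\P^n$ we push forward from an abelian variety $Y$ with $Y/S_{n+1}=\P^n$. Pushing forward from a product of curves is the idea of \cite{ES09}. Li \cite{Li} used a filtration of a similar fiber product to descend stability conditions from $E^n$ to $\P^n$. In our setting the cohomology of $V\te W$ is built from $(n+1)!$ pieces. Ramification shifts their Hilbert polynomials by different amounts, so near a root they have cohomology in different degrees. We remove this discrepancy by a sequence of degenerations along the chain $S_{n+1}\supset S_n\supset\dots\supset S_1$.

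\subsection*{Organization of the paper}
We collect the facts we need about abelian varieties in \S\ref{sec-prelim}. In \S\ref{sec-steiner} we prove a maximal rank theorem and construct the contraction. Theorem \ref{thm-ab} is proved in \S\ref{sec-ab}. The bundles $V$ and $W$ are defined in \S\ref{sec-overview}, and the cohomology of $V\te W$ is computed in \S\ref{sec-balance}. Semistability is proved in \S\ref{sec-ss}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Basic definitions}
We work over $\CC$. An \emph{object} is an object of the bounded derived category of coherent sheaves, and all functors are derived. We write $\alpha\propto\beta$ if $\alpha$ is a positive multiple of $\beta$.

An object is \emph{nonspecial} if at most one of its hypercohomology groups is nonzero. The degree of that group is its \emph{index}. An object is \emph{$i$-good} if its cohomology is concentrated in degree $i-1$ or concentrated in degree $i$. Both conditions are open. An extension of $i$-good objects is $i$-good if their Euler characteristics are all positive, all negative or all zero.

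\begin{lemma}\label{lem-koszul}
Let $F$ be an object on $\P^n$.
\begin{enumerate}
\item If $H^{\geq i}(F(d))=0$ for $n+1$ consecutive values of $d$, then this holds for all larger $d$. The same is true for $H^{\leq i}$ and smaller $d$.
\item If $H^{>0}(F(d))=0$ for $d\gg0$ and $H^{<n}(F(d))=0$ for $d\ll0$, then $F$ is a vector bundle.
\item Suppose $\chi(F(t))$ has positive leading coefficient and real roots $r_1>\dots>r_n$ with gaps larger than $n+1$. Suppose $F(d)$ is $i$-good whenever $|d-r_i|\leq n+1$. Then $F$ is a vector bundle, and $F(d)$ has cohomology only in degree $i$ for $r_{i+1}\leq d\leq r_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from the Koszul complex on $n+1$ linear forms. In (2), Serre vanishing and duality show that $F$ and $F^\vee$ have no cohomology sheaves in positive degree. A minimal local free model of $F$ is then concentrated in degree $0$. In (3), the sign of $\chi$ and part (1) give $H^{\geq i}(F(d))=0$ for $d\geq r_i$ and $H^{\leq i-1}(F(d))=0$ for $d\leq r_i$. Now apply (2).
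\end{proof}

\subsection{Real-rooted classes}
Let $H$ be an ample class on an $n$-fold. A class $v\in\RR[H]$ of rank $1$ is determined by the polynomial $\int ve^{tH}$. We call $v$ \emph{real-rooted} if this polynomial has $n$ distinct real roots. Up to scale, multiplication of classes corresponds to the finite free convolution
$$(P\boxplus Q)(t)=\frac1{n!}\sum_k P^{(k)}(t)\,Q^{(n-k)}(0).$$
Walsh \cite{Wal} proved that $P\boxplus Q$ has only real roots if $P$ and $Q$ do; see also \cite{MSS}. Multiplication by a class of rank $1$ is an open map, so it also preserves the interior of this set of polynomials. Thus a product of real-rooted classes is real-rooted.

\subsection{Elementary sheaves}
The group $Y\times\Pic^0Y$ acts on objects on an abelian variety $Y$ by translation and twisting. We call $\gamma F$, for $\gamma$ in this group, a \emph{translate} of $F$. Two objects $F,F'$ are \emph{transverse} if $F\te\gamma F'$ is nonspecial for some $\gamma$, and hence for general $\gamma$. A sheaf is \emph{elementary} if its pullback under some isogeny is a direct sum of translates of one line bundle on an abelian subvariety.

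\begin{lemma}\label{lem-elem}
\begin{enumerate}
\item Elementary sheaves are preserved by external products, and by pullback and pushforward under isogenies. Let $S,S'$ be elementary and let $\iota$ be a finite homomorphism. For general $\gamma$, the objects $S\te\gamma S'$ and $\iota^*\gamma S$ are elementary or zero.
\item Any two elementary sheaves are transverse.
\item Let $S,S'$ be elementary vector bundles with the same class $c_1/\rk$. An object transverse to $S$ is transverse to $S'$, with the same index.
\end{enumerate}
\end{lemma}
\begin{proof}
For an isogeny $f$, the object $f_*f^*F$ is a sum of twists of $F$ by elements of $\Pic^0$, and $f^*f_*F$ is a sum of translates of $F$. So every assertion may be checked after an isogeny, and (3) is immediate. General translates of two abelian subvarieties are disjoint or meet transversely in translates of one abelian subvariety. The same holds for preimages under $\iota$, and this gives (1). A line bundle twisted by a general element of $\Pic^0$ is nonspecial, with index depending only on its numerical class \cite[\S16]{Mum}. This gives (2).
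\end{proof}

Fix an elliptic curve $E$. We use the following standard facts \cite{Ati,Oda,Muk}, \cite[Chapter 14]{Pol}.
\begin{itemize}
\item Every object on $E$ is a direct sum of shifts of semistable sheaves.
\item The stable sheaves of a given slope in $\QQ\cup\{\infty\}$ are translates of each other, and they are elementary.
\item The pushforward of a line bundle under an isogeny is polystable.
\item Every element of $\SL_2(\ZZ)$, acting on rank and degree, is induced by an autoequivalence. It takes polystable sheaves to shifts of polystable sheaves.
\end{itemize}

\subsection{Test sheaves}
Let $h_j$ be the class of a fiber of the $j$th projection of $E^N$. Put $e^x=\prod(1+x_jh_j)$ and $\one=(1,\dots,1)$. An object $F$ has the multi-affine polynomial
$$p_F(x)=\int \ch(F)\,e^x.$$
We define $p_c$ in the same way for a cohomology class $c$. To evaluate at $x_j=\infty$ means to take the coefficient of $x_j$. A \emph{test sheaf at} $x\in(\QQ\cup\{\infty\})^N$ is a product $S=S_1\boxtimes\dots\boxtimes S_N$ with $S_j$ stable of slope $x_j$. Then $\chi(F\te S)\propto p_F(x)$.

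\begin{definition}
An object $F$ is \emph{natural at $x$} if it is transverse to the test sheaves at $x$. If also $p_F(x)\neq0$, the \emph{index of $F$ at $x$} is the index of $F\te S$ for general $S$.
\end{definition}

An \emph{axis line} is a line parallel to a coordinate axis. If $p_F$ is not identically zero on an axis line, it has exactly one zero there, possibly at infinity.

\begin{lemma}\label{lem-line}
Let $x<x'$ be rational points on an axis line, with $p_F(x)p_F(x')\neq0$. Suppose $F$ is natural at $x$ and at the zero $\xi$ of $p_F$ on this line. Then $F$ is natural at $x'$. Its index at $x'$ equals its index at $x$ if $p_F(x)p_F(x')>0$, and is one less otherwise.
\end{lemma}
\begin{proof}
Tensor with general stable bundles on the other factors and push forward to $E$. The result is a sum of shifted semistable sheaves. It becomes acyclic after tensoring with a stable sheaf of slope $\xi$, so all the summands have slope $-\xi$. Naturality at $x$ forces them to have the same shift. For a single semistable sheaf the claim is clear.
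\end{proof}

Let $\iota:Y\to E^N$ be a finite homomorphism from an abelian $n$-fold. We apply the terms above to an object $F$ on $Y$ by applying them to $\iota_*F$. By Lemma \ref{lem-elem}, naturality at $x$ is then transversality to one elementary sheaf on $Y$, or is automatic. Put $u=\iota^*\sum h_j$. Let $c\in\RR[u]$ be real-rooted, and let $\rho_1>\dots>\rho_n$ be the roots of $p_c(t\one)$. Let $\Omega_i(c)\subset\RR^N$ be the connected component of $\{p_c\neq0\}$ that contains the points $t\one$ with $\rho_{i+1}<t<\rho_i$.

\begin{lemma}\label{lem-index}
For each rational $x\in\Omega_i(c)$ there is a finite set $\Sigma$ with the following property. Every vector bundle $F$ on $Y$ with $\ch F\propto c$ that is natural on $\Sigma$ has index $i$ at $x$.
\end{lemma}
\begin{proof}
Choose rational numbers $t_0>\rho_1>t_1>\dots>\rho_n>t_n$. Join $t_j\one$ to $t_{j-1}\one$ by an increasing path of axis segments whose corners are rational and off the zero set. Join $t_i\one$ to $x$ by a path of axis segments in $\Omega_i(c)$. Let $\Sigma$ consist of the corners and the zeros on the lines used. By Lemma \ref{lem-line}, the index at $t_{j-1}\one$ is less than the index at $t_j\one$. All indices lie in $[0,n]$, so the index at $t_j\one$ is $j$. The index is constant along the last path.
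\end{proof}

\section{Steiner complexes}\label{sec-steiner}

\subsection{Maximal rank}
We start on a single elliptic curve.

\begin{lemma}\label{lem-triangle}
Let $s<s'$ and $\rho>0$ be rational. There are polystable bundles $S,S'$ on $E$ of slopes $s,s'$ with $\rk S'=\rho\rk S$, and a map $S\to S'$ whose cone is a shift of a polystable sheaf.
\end{lemma}
\begin{proof}
Let $\alpha$ and $\beta$ be $(1,s)$ and $\rho(1,s')$, multiplied by a common denominator. Some element of $\SL_2(\ZZ)$ takes $\beta-\alpha$ to $(0,c)$ with $c>0$. It takes $\alpha$ to some $(r,d)$, and $rc=\det(\alpha,\beta)>0$. Let $f:E'\to E$ be an isogeny of degree $r$. Let $L$ be a line bundle of degree $d$ on $E'$, and let $D$ be a general effective divisor of degree $c$. The map $f_*L\to f_*L(D)$ has polystable source, target and cokernel. Apply the inverse autoequivalence. The source and target become even shifts of polystable bundles, and the shifts agree because the map is nonzero.
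\end{proof}

Let $\cX=\cX^-\sqcup\cX^+\subset\QQ^N$ be a finite set such that every point of $\cX^-$ is less than every point of $\cX^+$ in each coordinate. A \emph{type} is a function $m:\cX\to\QQ_{\geq0}$. A \emph{Steiner complex of type $m$ and size $\ell$} is a complex
$$\Theta:U^-\to U^+$$
in degrees $-1$ and $0$. Here $U^\pm$ is a direct sum of test sheaves at points of $\cX^\pm$, and those at $x$ have total rank $\ell m(x)$. Then $\ch\Theta=\ell\,\theta(m)$, where
$$\theta(m)=\sum_{x\in\cX^+}m(x)e^x-\sum_{x\in\cX^-}m(x)e^x.$$
We have $\Ext^{>0}(U^-,U^+)=0$. Hence the complexes of a given type and size are parameterized by a vector bundle over a power of $\Pic^0(E^N)$, which is irreducible.

A \emph{general} Steiner complex of type $m$ means a general member of this family, with $\ell$ sufficiently divisible. By taking direct sums and using semicontinuity, a cohomology vanishing that holds for one complex of type $m$ holds for the general one. The type of a direct sum of complexes of equal size is the average of their types.

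\begin{proposition}\label{prop-maxrank}
Let $p$ be a multi-affine polynomial with no zero on a box $\Pi\supset\cX$. There is a finite set $\Sigma$, consisting of points of $\Pi$ and zeros of $p$ on axis lines meeting $\Pi$, with the following property. Suppose $p_F\propto p$ and $F$ is natural on $\Sigma$. Then $F$ has the same index $i$ at all points of $\cX$, and $F\te\Theta$ is $i$-good for a general Steiner complex $\Theta$ of any type.
\end{proposition}
\begin{proof}
Let $x\in\cX^-$ and $x'\in\cX^+$. Pass from $x=x^0$ to $x'=x^N$ by changing the $j$th coordinate at the $j$th step. Put into $\Sigma$ the points $x^j$ and the zeros of $p$ on the lines used, for all pairs $x,x'$. Take $S_j\to S'_j$ as in Lemma \ref{lem-triangle}, with slopes $x_j,x'_j$ and ratio $p(x^{j-1})/p(x^j)>0$. Put
$$U_j=S'_1\boxtimes\dots\boxtimes S'_j\boxtimes S_{j+1}\boxtimes\dots\boxtimes S_N.$$
Then $\chi(F\te U_j)$ is independent of $j$. So the cone of $U_{j-1}\to U_j$ is a shifted sum of test sheaves at the zero of $p$ on the $j$th line. After a general translation of the whole diagram, $F$ tensored with each cone is acyclic. Thus $U_0\to U_N$ induces an isomorphism on $H^*(F\te-)$. In particular the indices at $x$ and $x'$ agree.

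Now let $m$ be a type. Choose rational numbers $t_{x,x'}\geq0$ with
$$\sum_{x'}t_{x,x'}\leq m(x)|p(x)|,\qquad \sum_xt_{x,x'}\leq m(x')|p(x')|,$$
such that equality holds for all $x$ or for all $x'$. Take a direct sum of the complexes $U_0\to U_N$, in which the pair $(x,x')$ contributes in proportion to $t_{x,x'}$ to $h^i(F\te U^\pm)$. Complete it to a complex of type $m$ by adding general test sheaves, all to the source or all to the target. The map on $H^i$ has maximal rank, and the two terms have no other cohomology.
\end{proof}

\subsection{Contraction}
For an object $F$ on $E^2\times E^M$ and an object $T$ on $E^2$, let $F^T$ be the pushforward of $F\te T$ to $E^M$. If $\ch T\propto\lambda h_1+\mu h_2$, then
\begin{equation}\label{eq-contract}
p_{F^T}(z)\propto(\lambda\partial_x+\mu\partial_y)\,p_F(x,y,z)\big|_{x=y=0}.
\end{equation}
We call this the \emph{$(\lambda,\mu)$-contraction} of the variables $x$ and $y$.

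\begin{proposition}\label{prop-contract}
Fix rational numbers $\lambda,\mu>0$, multi-affine polynomials $p_1,\dots,p_k$ in $(x,y,z)$, and a finite set $\Sigma\subset(\QQ\cup\{\infty\})^M$. There is a finite set $\Sigma'$ with the following property. If $F_1,\dots,F_k$ are natural on $\Sigma'$ and $p_{F_a}\propto p_a$, then there is one object $T$ with $\ch T\propto\lambda h_1+\mu h_2$ such that every $F_a^T$ is natural on $\Sigma$.
\end{proposition}
\begin{proof}
Replace each $F_a$ by the objects on $E^2$ obtained by tensoring with a general test sheaf at a point of $\Sigma$ and pushing forward. This reduces us to $M=0$, where we must make each $F_a\te T$ nonspecial.

For rational $s$ and $\epsilon>0$ put $x^\pm=(\lambda s,-\mu s)\pm\epsilon(\lambda,\mu)$. Then
$$e^{x^+}-e^{x^-}=2\epsilon(\lambda h_1+\mu h_2).$$
Let $T$ be a general Steiner complex with $\cX^\pm=\{x^\pm\}$ and $m(x^\pm)=1$. Choose $s$ general and $\epsilon$ small. If $p_a$ does not vanish identically on the line $\mu x+\lambda y=0$, then it has no zero on the box spanned by $x^\pm$. In that case Proposition \ref{prop-maxrank} applies.

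Otherwise $p_a=\nu(\mu x+\lambda y)$ for a constant $\nu$. If $\nu=0$, naturality at $x^\pm$ makes $F_a\te T$ acyclic. If $\nu\neq0$, apply Lemma \ref{lem-line} along the path $x^-$, $(C,x^-_2)$, $(C,x^+_2)$, $x^+$ with $C$ large. It shows that the index at $x^-$ exceeds the index at $x^+$ by one. Both terms of $F_a\te T$ then contribute to the same degree.
\end{proof}

\section{Tensor products on abelian varieties}\label{sec-ab}

\subsection{Realizable polynomials}
A multi-affine polynomial $p$ in $N$ variables is \emph{realizable} if for every finite set $\Sigma$ there is an object $F$ on $E^N$ that is natural on $\Sigma$ and has $p_F\propto p$. The polynomial of an elementary sheaf is realizable by Lemma \ref{lem-elem}. Realizability is preserved by products in disjoint sets of variables, by the K\"unneth formula. It is preserved by contractions, by Proposition \ref{prop-contract}.

\begin{lemma}\label{lem-ops}
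Realizability is preserved by
\begin{enumerate}
\item substitutions $x_j\mapsto ax_j+b$ with $a>0$ and $b$ rational;
\item replacing $p$ by a rational convex combination of $p$ and the polynomial obtained by exchanging two variables.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The polynomial $y+w+b'$ is realized by a stable bundle of slope $b'$ on the diagonal of $E^2$. The $(a,1)$-contraction of $x$ and $y$ in $p(x,z)(y+w+b')$ is $p(a(w+b'),z)$.

(2) Let $r,s$ be positive integers. The abelian surface
$$\{(\alpha,\ \beta,\ \alpha+\beta,\ s\alpha-r\beta)\}\subset E^4$$
has structure sheaf with polynomial
$$y_1y_2+y_1w_1+y_2w_1+r^2y_1w_2+s^2y_2w_2+(r+s)^2w_1w_2.$$
Multiply $y_1,y_2,w_1,w_2$ by $s$, $r$, $rs/(r+s)$, $1/(r+s)$, respectively. By (1), we find that
$$K=r(y_1+w_1)(y_2+w_2)+s(y_1+w_2)(y_2+w_1)$$
is realizable. In $p(x_1,x_2,z)K$, take the $(1,1)$-contractions of $x_1,y_1$ and of $x_2,y_2$. The result is $rp(w_1,w_2,z)+sp(w_2,w_1,z)$.
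\end{proof}

\begin{proposition}\label{prop-real}
Let $p\in\QQ[x_1,\dots,x_n]$ be symmetric and multi-affine. If $p(t\one)$ is monic with $n$ distinct real roots, then $p$ is realizable.
\end{proposition}
\begin{proof}
Choose rational numbers $a_1,\dots,a_{n-1}$ strictly interlacing the roots. By partial fractions,
$$p(t\one)=\prod_{j<n}(t-a_j)\cdot\Big(t-a_n-\sum_{j<n}\frac{c_j}{t-a_j}\Big)$$
with $a_n\in\QQ$ and rational $c_j>0$. A symmetric integer matrix $M$ defines a line bundle on $E^n$ with polynomial $\det(\operatorname{diag}(x)+M)$. Take $M_{jn}=M_{nj}=1$ for $j<n$ and all other entries zero. This realizes $x_1\cdots x_{n-1}(x_n-\sum_{j<n}1/x_j)$. By Lemma \ref{lem-ops}(1), some realizable $q$ has $q(t\one)=p(t\one)$.

The average of $q$ over $S_n$ is $p$, since a symmetric multi-affine polynomial is determined by its diagonal. We reach this average by Lemma \ref{lem-ops}(2). Suppose $q$ is already symmetric in $x_1,\dots,x_{k-1}$. For $j=1,\dots,k-1$ in turn, exchange $x_j$ and $x_k$ with probability $1/(k-j+1)$. The distinguished variable ends in each of the $k$ positions with probability $1/k$. So the result is the average of $q$ over $S_k$.
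\end{proof}

\subsection{Construction of the bundles}
Let $Y$ be an abelian variety with an ample class $H$. Assume there is an isogeny $f:E^n\to Y$ with $f^*H=\sum d_jh_j$.

\begin{proposition}\label{prop-mult}
Let $v\in\QQ[H]$ be real-rooted and let $c_1,\dots,c_k\in H^*(Y,\QQ)$. There is a finite set $\cT$ of elementary sheaves with the following property. If objects $F_a$ with $\ch F_a\propto c_a$ are transverse to every member of $\cT$, then some vector bundle $B$ with $\ch B\propto v$ is transverse to every $F_a$.
\end{proposition}
\begin{proof}
The polynomial $q=p_{f^*v}$ becomes symmetric after scaling the $j$th variable by $d_j$. So it is realizable, by Proposition \ref{prop-real} and Lemma \ref{lem-ops}. Let $F_0$ realize it on a large finite set. Let $\cT$ consist of the pushforwards under $f$ of finitely many test sheaves. We can then arrange that each $F_0\boxtimes f^*F_a$ is natural on any finite set prescribed in advance.

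Apply Proposition \ref{prop-contract} $n$ times with $\lambda=\mu=1$, contracting the $j$th variable of $F_0$ with the $j$th variable of $f^*F_a$. The finite sets are chosen backwards from the last step, and they depend only on $v$ and the $c_a$. We obtain objects $T_1,\dots,T_n$ on $E^2$. Let $B'$ be the image of $F_0$ under the integral functor with kernel $T_1\boxtimes\dots\boxtimes T_n$. By construction each $B'\te f^*F_a$ is nonspecial. The kernel has Chern character proportional to $\prod(h_j+h_j')$. Hence $\ch B'$ lies in the ring generated by the $h_j$ and has polynomial proportional to $q$. That is, $\ch B'\propto f^*v$.

We may treat finitely many test sheaves along with the $f^*F_a$. So $B'$ can also be made natural on any given finite set. For large $C$, the polynomial $q$ is nonzero when all $|x_j|\geq C$. It changes sign at each of the $n$ steps of a path from $-C\one$ to $C\one$ along the edges of the cube.

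Let $\phi:E^n\to\P^n$ be finite, with $\phi^*\OO(1)$ a product of line bundles. By Lemma \ref{lem-line}, we can arrange that $B'$ has one even index $i_0$ at $n+1$ consecutive large powers of $\phi^*\OO(1)$, and index $i_0+n$ at $n+1$ consecutive very negative powers. Shift $B'$ by $i_0$ and twist it by a general element of $\Pic^0$. Then $\phi_*B'$ is a vector bundle by Lemma \ref{lem-koszul}. So $B'$ is a maximal Cohen--Macaulay sheaf, hence a vector bundle. Take $B=f_*B'$.
\end{proof}

\begin{corollary}\label{cor-products}
Let $G$ be a finite group of automorphisms of $(Y,H)$. Let $v_1,\dots,v_k\in\QQ[H]$ be real-rooted, and let $\cT$ be a finite set of elementary sheaves. There are vector bundles $B_j$ with $\ch B_j\propto v_j$ such that every product $\bigotimes_{j\in I}g_j^*B_j$, with $g_j\in G$ and $I\subset\{1,\dots,k\}$, is transverse to every member of $\cT$.
\end{corollary}
\begin{proof}
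We may assume $\cT$ is $G$-stable, and we induct on $k$. Let $D$ denote any of the products formed from $B_1,\dots,B_{k-1}$, including the empty product. The classes of the objects $D\te S$ with $S\in\cT$ are known up to scale before the $B_j$ are chosen. Let $\cT'$ be the set that Proposition \ref{prop-mult} gives for these classes and $v_k$.

Choose $B_1,\dots,B_{k-1}$ by induction, for the set consisting of $\cT$ and the nonzero sheaves $\gamma S\te S'$. Here $S\in\cT$, $S'\in\cT'$ and $\gamma$ is general. For general $\gamma'$, each $D\te\gamma'S$ is then transverse to every member of $\cT'$. Proposition \ref{prop-mult} gives a bundle transverse to all the $D\te\gamma'S$. Let $B_k$ be a general translate of it. This handles the products with $g_k=1$, and the others follow by applying $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ab}]
Apply Corollary \ref{cor-products} with $G$ trivial, and twist the bundles by general elements of $\Pic^0$. For a given large $C$, we can make every product nonspecial at all twists $|d|\leq C$. By Lemma \ref{lem-index}, we can also make the index $0$ at the top $2n+2$ of these twists and $n$ at the bottom $2n+2$. Push forward along a finite map to $\P^n$ defined by $2H$. Lemma \ref{lem-koszul}(1) then handles the remaining twists.
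\end{proof}

\section{Overview of the main theorem}\label{sec-overview}

\subsection{The cover}
From now on $n\geq3$ and
$$Y=\{(y_0,\dots,y_n)\in E^{n+1}:\textstyle\sum y_a=0\}.$$
The map $y\mapsto\sum[y_a]$ is a finite flat morphism $\pi:Y\to\P^n$. It is the quotient by $G=S_{n+1}$. Let $h_a$ and $h_{ab}$ be the classes of the divisors $y_a=0$ and $y_a=y_b$. They correspond to the quadratic forms $y_a^2$ and $(y_a-y_b)^2$ on the hyperplane $\sum y_a=0$. We have $H:=c_1(\pi^*\OO(1))=\sum h_a$. An orthogonal basis for this form gives an isogeny as in \S\ref{sec-ab}.

Put $N=\binom{n+1}2$ and let $\iota:Y\to E^N$ have coordinates $y_a-y_b$ for $a<b$. Then $u=\sum h_{ab}=(n+1)H$. The $h_{ab}$ form a basis of the space of quadratic forms, so we identify $x\in\RR^N$ with $\sum x_{ab}h_{ab}$. Steiner complexes on $E^N$ will be pulled back to $Y$ without change of notation. The group $G$ acts on $E^N$ by permuting and inverting the factors, so it acts on Steiner complexes.

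Let $\cH\subset H^*(Y,\RR)$ be the ring generated by the $h_{ab}$. By classical invariant theory it is the ring of invariants of $\SL(H^1(E))$. Hence the intersection form on $\cH$ is nondegenerate. Let $[R]$ be the automorphism of $\cH$ that multiplies classes of codimension $k$ by $R^k$.

\subsection{Passing to a limit}
After increasing $\kappa$, we may assume that $R$ is an integer. After twisting, we may assume that $P$ and $Q$ each have a root in $[0,1]$. Define real-rooted classes $v,w\in\QQ[H]$ by
$$\int([R]v)e^{tH}\propto P(t),\qquad\int([R]w)e^{tH}\propto Q(t).$$
These classes stay in a compact set of real-rooted classes. So it is enough to consider a sequence of triples $(P,Q,R)$ with $R\to\infty$, in which $v$ and $w$ converge to real-rooted classes $v_\infty$ and $w_\infty$. We must prove the theorem for large $R$ in this sequence. For a real-rooted class $e$, let $\tau_i(e)$ be the $i$th largest root of $p_e(t\one)$.

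\subsection{The bundles}
For rational $\delta>0$, take $\cX^-=\{0,\delta\}^N$ and $\cX^+=\{2\delta\one\}$. Let $m_0$ be the type with value $2^{-N}$ on $\cX^-$ and value $2$ on $\cX^+$. Then
$$\theta(m_0)=2e^{2\delta u}-e^{\delta u/2}=1+\tfrac72\delta u+O(\delta^2).$$
We use two parameters $\delta\ll\delta'\ll1$, and we write $\theta$ and $\theta'$ for the corresponding classes. The letters $\Theta$ and $\Theta'$ denote Steiner complexes on the corresponding sets $R\cX$. Their Chern characters are proportional to $[R]\theta(m)$ and $[R]\theta'(m')$, where $m$ and $m'$ are their types. Put
$$a=v/\theta'(m_0),\qquad b=w/\theta(m_0),\qquad c=ab.$$
These classes are real-rooted if $\delta,\delta'$ are small and $R$ is large.

Let $A$ and $B$ be bundles as in Corollary \ref{cor-products}, with $\ch A\propto[R]a$ and $\ch B\propto[R]b$. Below we will need the bundles $g^*A$, $g^*B$ and $g^*A\te g'^*B$ to be transverse to finitely many elementary sheaves. For each $R$ these sheaves depend only on numerical data, so we include them all in $\cT$. For general $\Theta'$ and $\Theta$ of type $m_0$, define
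\begin{equation}\label{eq-VW}
V=\pi_*(A\te\Theta'),\qquad W=\pi_*(B\te\Theta).
\end{equation}
The Hilbert polynomials of $V$ and $W$ are positive multiples of $P$ and $Q$.

The Steiner factors are there to provide degenerations. A complex of type $m_0$ specializes to a direct sum of complexes of other types. We first show that all nearby types behave well on $Y$.

\begin{lemma}\label{lem-box}
Let $e$ be real-rooted and $\tau=\tau_i(e)$. For small $\delta$, the box $\tau\one+[0,2\delta]^N$ lies in $\Omega_i(e/\theta(m_0))$. On the axis lines meeting this box, the zeros of the polynomial of $e/\theta(m_0)$ lie within $O(\delta)$ of $\tau\one$.
\end{lemma}
\begin{proof}
The group $G$ permutes the $N$ coordinates transitively and the root $\tau$ is simple. So the partial derivatives of $p_e$ at $\tau\one$ have a common value $\nu\neq0$. At $\tau\one+x$ with $x=O(\delta)$, the polynomial of $e/\theta(m_0)$ is
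$$\nu\Big(\sum x_{ab}-\tfrac72N\delta\Big)+O(\delta^2),$$
and its partial derivatives are $\nu+O(\delta)$. Both claims follow.
\end{proof}

\begin{proposition}\label{prop-base}
Let $\delta'$ be small and let $\delta$ be small relative to $\delta'$. There are $\epsilon_0>0$ and a $G$-stable neighborhood $\cN$ of $m_0$ such that the following holds for large $R$. Let $m,m'\in\cN$, and let $L$ be a line bundle with $c_1(L)\in\cH$.
\begin{enumerate}
\item Suppose $c_1(L)/R$ is within $\epsilon_0$ of $\tau_i(v_\infty w_\infty)\one$. Then there is a finite set $\Sigma$ with the following property. If $F$ is a vector bundle with $\ch F\propto[R]c$ that is natural on $\Sigma$, then $F\te L\te\Theta'\te\Theta$ is $i$-good for general $\Theta',\Theta$ of types $m',m$.
\item The same holds for $F\te L\te\Theta'$ with $v_\infty$ and $a$ in place of $v_\infty w_\infty$ and $c$. It holds for $F\te L\te\Theta$ with $w_\infty$ and $b$.
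\end{enumerate}
\end{proposition}
\begin{proof}
Part (2) follows from Lemmas \ref{lem-box} and \ref{lem-index} and Proposition \ref{prop-maxrank}.

For (1), put $\tau=\tau_i(v_\infty w_\infty)$. By Lemma \ref{lem-box} we can fix $\delta'$ and a neighborhood $\cU$ of $\tau\one$ such that
$$\overline{\cU}+[0,2\delta']^N\subset\Omega_i(c)$$
for all small $\delta$ and large $R$. Let $p'$ be the polynomial of $c\,\theta'(m')$. For $m'=m_0$ this class is $vw/\theta(m_0)$. So by the same lemma we can fix $\delta$ such that $(-1)^ip'>0$ on the box $\Pi=c_1(L)/R+[0,2\delta]^N$. We can also ensure that the zeros of $p'$ on axis lines meeting $\Pi$, and $\Pi$ itself, lie in $\cU$. These conditions are open, so they hold for suitable $\epsilon_0$ and $\cN$.

Let $\Sigma_1\subset R\,\cU$ be the finite set that Proposition \ref{prop-maxrank} gives for the polynomial of $F\te\Theta'$ and the box $R\Pi$. Let $\xi\in\Sigma_1$ and let $S$ be a test sheaf at $\xi$. By Lemma \ref{lem-elem}(3), the object $F\te S$ is natural at $x$ whenever $F$ is natural at $x+\xi$. Since $\xi/R+[0,2\delta']^N\subset\Omega_i(c)$, Lemma \ref{lem-index} and Proposition \ref{prop-maxrank} apply to $F\te S$. They show that $F\te S\te\Theta'$ is $i$-good for general $\Theta'$, once $F$ is natural on a suitable finite set.

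Thus $F\te\Theta'$ is natural on $\Sigma_1$. On $R\Pi$ its index is $i$, by the sign of $p'$. Now apply Proposition \ref{prop-maxrank} to $F\te\Theta'\te L$ and $\Theta$.
\end{proof}

By Proposition \ref{prop-base}(2) and Lemma \ref{lem-koszul}(3), $V$ and $W$ are vector bundles with natural cohomology. The same is true of $\pi_*(g^*B\te\Theta)$ for general $\Theta$ of a fixed type in $\cN$ whose $G$-average is $m_0$, since the Hilbert polynomial depends only on this average.

\section{Balancing the fiber product}\label{sec-balance}

In this section we prove the following.

\begin{theorem}\label{thm-good}
Let $\tau=\tau_i(v_\infty w_\infty)$, and let $d=d_R$ be integers with $d/R\to(n+1)\tau$. Then $V\te W(d)$ is $i$-good for large $R$.
\end{theorem}

\subsection{The filtration}
Let $Z=Y\times_{\P^n}Y$, with coordinates $(y,y')$ and projections $p_1,p_2$. Let $G_k\subset G$ be the group of permutations of $y_k,\dots,y_n$. For a sequence $J=(j_0,\dots,j_{k-1})$ of distinct indices with $k\leq n$, define $Z_J\subset Z$ by
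$$y_a=y'_{j_a}\quad(a<k),\qquad\sum_{a\geq k}[y_a]=\sum_{j\notin J}[y'_j].$$
Thus $Z_\emptyset=Z$. If $k=n$, then $Z_J$ is the graph $y=g(y')$ of some $g\in G$. In general, the $g$ whose graphs lie in $Z_J$ form a coset $[J]=G_kg_0$. Define line bundles on $Y$ by $M_\emptyset=\OO_Y$ and
$$M_{(J,j)}=M_J\Big(-\sum_{l\notin J,\ l<j}\{y'_l=y'_j\}\Big).$$
Put $\cM_J=p_2^*M_J|_{Z_J}$. This sheaf is invariant under $G_k\times1$. When $[J]=\{g\}$ we also write $M_g$ for $M_J$.

\begin{lemma}\label{lem-filt}
For $k<n$, the sheaf $\cM_J$ has a filtration with quotients $\cM_{(J,j)}$, $j\notin J$.
\end{lemma}
\begin{proof}
Put $s=n+1-k$. The map $p_2:Z_J\to Y$ is a base change of $E^s\to\Sym^sE$. This factors through the flat map $E^s\to E\times\Sym^{s-1}E$, whose target is the universal divisor. So $Z_J$ is flat over the divisor $D=\sum_{j\notin J}D_j\subset E\times Y$, where $D_j=\{y_k=y'_j\}$. The preimage of $D_j$ is $Z_{(J,j)}$. Pull back the filtration of $\OO_D$ with quotients $\OO_{D_j}(-\sum_{l<j}D_l)$.
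\end{proof}

We call a triple $(J,m',m)$ \emph{good} if
\begin{equation}\label{eq-piece}
\cM_J\te p_1^*(g_1^*A\te\Theta')\te p_2^*(g_2^*B\te\Theta(dH))
\end{equation}
is $i$-good for all $g_1,g_2\in G$ and general $\Theta',\Theta$ of types $m',m$. By flat base change, Theorem \ref{thm-good} follows if $(\emptyset,m_0,m_0)$ is good. By Lemma \ref{lem-filt}, the Euler characteristic of \eqref{eq-piece} is a positive multiple of
$$\chi_J(m',m)=\sum_{g\in[J]}\int c\cdot g^*\theta'(m')\cdot\theta(m)\cdot\exp\frac{dH+c_1(M_g)}R.$$

\begin{lemma}\label{lem-rules}
Let $J$ have length $k$.
\begin{enumerate}
\item If $k=n$, $m,m'\in\cN$ and $R$ is large, then $(J,m',m)$ is good for a suitable choice of $\cT$.
\item If all $((J,j),m',m)$ are good and the numbers $\chi_{(J,j)}(m',m)$ are equal, then $(J,m',m)$ is good.
\item If $(J,m',m)$ is good, then it remains good when $m'$ is replaced by its $G_k$-average. If $J=\emptyset$, we may likewise replace $m$ by its $G$-average.
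\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is Proposition \ref{prop-base}(1), with $L=M_g(dH)$ and $F=g^*g_1^*A\te g_2^*B$. Part (2) follows from Lemma \ref{lem-filt}.

For (3), let $\sigma\in G_k$. Since $\cM_J$ is invariant under $\sigma\times1$, replacing $\Theta'$ by $\sigma^*\Theta'$ in \eqref{eq-piece} has the same effect on cohomology as changing $g_1$. So \eqref{eq-piece} is still $i$-good, with the same Euler characteristic. It is therefore $i$-good for $\bigoplus_\sigma\sigma^*\Theta'$, which has the averaged type. We conclude by semicontinuity. The argument for $m$ uses the invariance of $\OO_Z$ under $1\times G$.
\end{proof}

It remains to choose types that make the Euler characteristics in (2) equal. We first do this in the limit $R\to\infty$, and then perturb.

\subsection{The limit}
Let $c_\infty$ be the limit of $c$, and put
$$\langle\alpha,\beta\rangle=\int c_\infty e^{\tau u}\alpha\beta.$$
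This form on $\cH$ is $G$-invariant. It is nondegenerate because $c_\infty e^{\tau u}$ is a unit. By the choice of $\tau$ we have $\langle\theta'(m_0),\theta(m_0)\rangle=0$. The bilinear functions $\chi_J$ converge to
$$\chi_J^\infty(m',m)=\sum_{g\in[J]}\langle g^*\theta'(m'),\theta(m)\rangle.$$

The classes $e^x$ with $x\in\cX^-$ span $\cH$. So for any subgroup $K\subset G$ we have the following.
\begin{quote}
$(*)$ Every class in $\cH$ with zero $K$-average can be added to $\theta(m)$ or $\theta'(m')$ by changing the type by a real function with zero $K$-average. Small classes need only small changes.
\end{quote}

Put $\eta_a=h_a-H/(n+1)$. These classes span a copy of the $n$-dimensional standard representation of $G$. Let $\cH_0$ be the orthogonal complement of $\cH^G+\sum\RR\eta_a$. For $\beta\in\cH$ write $\beta_J=\sum_{g\in[J]}(g^{-1})^*\beta$.

\begin{lemma}\label{lem-indep}
For general $\beta\in\cH_0$ and every $J$ of length $k$ with $1\leq k\leq n-1$, the classes $\beta_{(J,j)}$, $j\notin J$, are affinely independent.
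\end{lemma}
\begin{proof}
The condition is Zariski open, so we may treat one $J$ at a time. Let $U\subset\RR^{\{k,\dots,n\}}$ be the standard representation of $G_k$. It has dimension $n-k$.

We claim that $\cH_0$ contains $U^{n-k}$. The space $\cH^G+\sum\RR\eta_a$ contains $U$ once, so we must find $n-k+1$ copies of $U$ in $\cH$. Identify $Y$ with $E^n$ using $y_1,\dots,y_n$. For $1\leq s\leq n-k$, the products of $s$ distinct classes among $h_k,\dots,h_n$ span a permutation representation containing $U$. This gives $n-k$ copies. If $k\geq2$, the classes $h_1h_k,\dots,h_1h_n$ give one more. If $k=1$, the classes $h_{ab}-h_a-h_b$ with $1\leq a<b\leq n$ give one more, since $n\geq3$.

Now write $[J]=G_kg_0$. Choose $\beta$ so that $(g_0^{-1})^*\beta\in U^{n-k}$ has components forming a basis of $U$. The cosets $[(J,j)]$ are the sets $G_{k+1}\sigma_ag_0$ for $k\leq a\leq n$, where $\sigma_a$ exchanges $k$ and $a$. For $z\in U$, the $G_{k+1}$-average of $\sigma_az$ is $z_a$ times a fixed nonzero vector. So a linear relation with coefficients $\lambda_a$ among the $\beta_{(J,j)}$ gives $\sum\lambda_az_a=0$ for all $z\in U$. Thus the $\lambda_a$ are all equal. If their sum is zero, they vanish.
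\end{proof}

By $(*)$ there are types $m_1'$ and $m_1$ in the interior of $\cN$, both with $G$-average $m_0$, such that
$$\theta'(m_1')=\theta'(m_0)+\epsilon\eta_0,\qquad\theta(m_1)=\theta(m_0)+\beta.$$
Here $\epsilon>0$ is small and rational, and $\beta\in\cH_0$ is small and general. We take $m'_1$ rational and $G_1$-invariant, while $m_1$ may be real.

\begin{lemma}\label{lem-limit}
\begin{enumerate}
\item We have $\chi^\infty_J(m_1',m_1)=0$ for every $J$.
\item The linear map $\dot m\mapsto(\chi^\infty_{(j)}(m_1',\dot m))_j$ takes the functions with zero $G$-average onto the vectors with sum zero.
\item For $J$ of length $1\leq k\leq n-1$, the linear map $\dot m'\mapsto(\chi^\infty_{(J,j)}(\dot m',m_1))_j$ takes the functions with zero $G_k$-average onto the vectors with sum zero.
\end{enumerate}
\end{lemma}
\begin{proof}
For $g\in[(j)]$ we have $g^*\theta'(m_1')=\theta'(m_0)+\epsilon\eta_j$. The class $\eta_j$ is orthogonal to invariant classes, and $\beta$ is orthogonal to $\theta'(m_0)$ and $\eta_j$. This gives (1).

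By $(*)$, the map in (2) has the same image as $\alpha\mapsto(\langle\eta_j,\alpha\rangle)_j$ on classes with zero $G$-average. The form is nondegenerate on this subspace, and the only relation among the $\eta_j$ is that their sum is zero. This gives (2).

The map in (3) has the same image as $\alpha\mapsto(\langle\alpha,\beta_{(J,j)}\rangle)_j$ on classes with zero $G_k$-average. The $\beta_{(J,j)}$ all have the same $G_k$-average, so the image consists of vectors with sum zero. Their differences lie in the subspace of classes with zero $G_k$-average, where the form is nondegenerate. Lemma \ref{lem-indep} gives surjectivity.
\end{proof}

\subsection{The proof}
We use the following fact. Suppose a sequence of rational systems of affine linear equations converges to a system with surjective linear part and a solution $s$. Then for large $R$ the systems have rational solutions converging to $s$.

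\begin{proof}[Proof of Theorem \ref{thm-good}]
By Lemma \ref{lem-limit}(1) and (2), there are rational types $m\to m_1$ with $G$-average $m_0$ such that the numbers $\chi_{(j)}(m_1',m)$ are equal.

For each $J$ of length $k\geq1$ we now define rational $G_k$-invariant types $m'_J\to m_1'$. For $k=1$ put $m'_J=m_1'$. Suppose $m'_J$ is defined and $k\leq n-1$. By Lemma \ref{lem-limit}(1) and (3), there are rational types $m''\to m_1'$ with $G_k$-average $m'_J$ such that the numbers $\chi_{(J,j)}(m'',m)$ are equal. Averaging $m''$ over $G_{k+1}$ changes none of these numbers, so we may assume $m''$ is $G_{k+1}$-invariant. Put $m'_{(J,j)}=m''$ for all $j\notin J$.

For large $R$ all these types lie in $\cN$. They are finite in number and do not depend on $A$ and $B$. So we can choose $\cT$ such that $(J,m'_J,m)$ is good for every $J$ of length $n$, by Lemma \ref{lem-rules}(1). By Lemma \ref{lem-rules}(2) and (3) and descending induction on the length, $(J,m'_J,m)$ is good for every nonempty $J$. Then $(\emptyset,m_1',m)$ is good by Lemma \ref{lem-rules}(2). Finally $(\emptyset,m_0,m_0)$ is good by Lemma \ref{lem-rules}(3).
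\end{proof}

\section{Semistability}\label{sec-ss}

\begin{proposition}\label{prop-ss}
For large $R$, the bundles $V$ and $W$ are slope semistable.
\end{proposition}
\begin{proof}
We treat $W$; the proof for $V$ is the same. Fix a type $m$ close to $m_0$ with $G$-average $m_0$, such that $\xi=c_1(\theta(m))$ has trivial stabilizer in $G$. Let $\Theta$ be general of type $m$. Then $W$ specializes to
$$\bigoplus_g\pi_*(B\te g^*\Theta)\cong\bigoplus_g\pi_*(g^*B\te\Theta).$$
The summands are vector bundles of the same slope, as noted after Proposition \ref{prop-base}. Slope semistability is open. So it suffices to show that $\pi_*C$ is slope semistable, where $C=g^*B\te\Theta$ for some $g$. Note that $C$ is a vector bundle because $\pi_*C$ is.

\emph{Step 1: restriction to elliptic curves.} Let $\Gamma\subset Y$ be one of the $N$ curves on which $y_a=-y_b$ and all other coordinates vanish. We claim that $C$ is semistable on a general translate of $\Gamma$. A bundle on $\Gamma$ is semistable if its tensor product with some nonzero bundle is acyclic. For $g^*B$, we include in $\cT$ a stable bundle on $\Gamma$ of the opposite slope. For $\Theta$, let $F$ be a stable bundle on $\Gamma$ of slope $-R\xi\cdot\Gamma$. It is elementary, hence natural everywhere. Its polynomial is proportional to $(x-R\xi)\cdot\Gamma$. This is negative on $R[0,2\delta]^N$, since $\xi$ is close to $\frac72\delta u$. So $F\te\Theta$ is acyclic by Proposition \ref{prop-maxrank}. The claim follows, because a tensor product of semistable bundles is semistable.

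\emph{Step 2: a bound for each ordering of $G$.} Let $W'\subset\pi_*C$ be a subsheaf of rank $r$, and put $\bar r=r/|G|$. The scheme $Z$ is reduced, being flat and generically \'etale over $Y$. Hence
$$\pi^*W'\subset\pi^*\pi_*C\subset\bigoplus_gg^*C.$$
Given a total order on $G$, filter $\pi^*\pi_*C$ by the vanishing of the initial components. The quotients are $g^*C\te\mathcal I_g$, for ideal sheaves $\mathcal I_g$ that depend only on the order. Let $r_g$ be the ranks of the induced quotients of $\pi^*W'$. Write $\mu=c_1/\rk$, so that $\mu(C)$ is $R\xi$ plus a multiple of $H$. Restricting to a general translate of $\Gamma$ and using Step 1, we obtain
\begin{equation}\label{eq-slope}
r\big(\mu(\pi^*W')-\mu(\pi^*\pi_*C)\big)\cdot\Gamma\ \leq\ \sum_g(r_g-\bar r)\big(Rg^*\xi+c_1(\mathcal I_g)\big)\cdot\Gamma.
\end{equation}
The class on the left is a multiple of $H$. So it suffices to make the right side nonpositive for one order and one $\Gamma$.

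\emph{Step 3: choosing the order.} The subsheaf $\pi^*W'$ is $G$-invariant. Hence the average of $r_g$ over all orders is $\bar r$ for each $g$. Exchanging two adjacent elements $g,g'$ of an order adds some integer $\lambda$ to $r_g$, subtracts it from $r_{g'}$, and leaves the other ranks unchanged. Let $\Lambda$ be the largest $|\lambda|$ that occurs. Then $|r_g-\bar r|\leq K_1\Lambda$ for all $g$ and all orders. Here and below, the positive constants $K_j$ depend only on $n$ and $\xi$.

Put $\zeta=\sum(r_g-\bar r)g^*\xi$. For two adjacent orders realizing $\Lambda$, the classes $\zeta$ differ by $\pm\Lambda(g^*\xi-g'^*\xi)$. Since $\xi$ has trivial stabilizer, one of them has norm at least $K_2\Lambda$. The degrees $\zeta\cdot\Gamma$ on the $N$ curves determine $\zeta$, and their sum is zero because $\zeta$ has zero $G$-average. So $\zeta\cdot\Gamma\leq-K_3\Lambda$ for some $\Gamma$. For this order and this curve, the right side of \eqref{eq-slope} is at most $(K_4-K_3R)\Lambda$. This is nonpositive for large $R$.
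\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Define $V$ and $W$ by \eqref{eq-VW}. They are vector bundles with natural cohomology and the required Hilbert polynomials, by \S\ref{sec-overview}. They are slope semistable by Proposition \ref{prop-ss}.

By the formula for $\chi_\emptyset$, the polynomial $\chi(V\te W(Rt))$ converges up to scale to $\int v_\infty w_\infty e^{tH}$. The class $v_\infty w_\infty$ is real-rooted. So for large $R$ the Hilbert polynomial of $V\te W$ has real roots $r_1>\dots>r_n$, with $r_i/R\to(n+1)\tau_i(v_\infty w_\infty)$.

Apply Theorem \ref{thm-good} to the finitely many sequences $d=\lfloor r_i\rfloor+j$ with $|j|\leq n+1$. One choice of $\cT$, and then one general choice of $\Theta'$ and $\Theta$, serves for all of them and for the conditions above. Lemma \ref{lem-koszul}(3) now gives the cohomology of every twist of $V\te W$.
\end{proof}

\begin{thebibliography}{CHK21}

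\bibitem[Ati57]{Ati} M. F. Atiyah, Vector bundles over an elliptic curve, Proc. London Math. Soc. (3) {\bf 7} (1957), 414--452.

\bibitem[BB09]{BB} J. Borcea and P. Br\"and\'en, The Lee--Yang and P\'olya--Schur programs. II. Theory of stable polynomials and applications, Comm. Pure Appl. Math. {\bf 62} (2009), 1595--1631.

\bibitem[CHK21]{CHK} I. Coskun, J. Huizenga and J. Kopper, The cohomology of general tensor products of vector bundles on $\P^2$, Selecta Math. (N.S.) {\bf 27} (2021); arXiv:2008.10695.

\bibitem[CHS22]{CHS} I. Coskun, J. Huizenga and G. Smith, Stability and cohomology of kernel bundles on $\P^n$, arXiv:2204.10247.

\bibitem[ES09]{ES09} D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules and cohomology of vector bundles, J. Amer. Math. Soc. {\bf 22} (2009), 859--888.

\bibitem[ES13]{ES13} D. Eisenbud and F.-O. Schreyer, The banks of the cohomology river, Kyoto J. Math. {\bf 53} (2013), 131--144.

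\bibitem[HH82]{HH} R. Hartshorne and A. Hirschowitz, Cohomology of a general instanton bundle, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 15} (1982), 365--390.

\bibitem[Li26]{Li} C. Li, A remark on stability conditions on smooth projective varieties, arXiv:2601.22994.

\bibitem[LS81]{LS} E. H. Lieb and A. D. Sokal, A general Lee--Yang theorem for one-component and multicomponent ferromagnets, Comm. Math. Phys. {\bf 80} (1981), 153--179.

\bibitem[MSS22]{MSS} A. Marcus, D. Spielman and N. Srivastava, Finite free convolutions of polynomials, Probab. Theory Related Fields {\bf 182} (2022), 807--848.

\bibitem[Muk81]{Muk} S. Mukai, Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves, Nagoya Math. J. {\bf 81} (1981), 153--175.

\bibitem[Mum70]{Mum} D. Mumford, {\it Abelian varieties}, Oxford Univ. Press, London, 1970.

\bibitem[Oda71]{Oda} T. Oda, Vector bundles on an elliptic curve, Nagoya Math. J. {\bf 43} (1971), 41--72.

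\bibitem[Pol03]{Pol} A. Polishchuk, {\it Abelian varieties, theta functions and the Fourier transform}, Cambridge Univ. Press, Cambridge, 2003.

\bibitem[RT99]{RT} B. Russo and M. Teixidor i Bigas, On a conjecture of Lange, J. Algebraic Geom. {\bf 8} (1999), 483--496.

\bibitem[Wal22]{Wal} J. L. Walsh, On the location of the roots of certain types of polynomials, Trans. Amer. Math. Soc. {\bf 24} (1922), 163--180.

\end{thebibliography}

\end{document}
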